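\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A Short Proof of a Linear Zarankiewicz Bound\\ for Polygon Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if the visibility graph of a simple $n$-gon is $K_{t,t}$-free, then it has $O_t(n)$ edges.
This improves the $O(n2^{\alpha(n)^{c_t}})$ bound of Ackerman and Keszegh, and the proof is short and elementary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many edges can an $n$-vertex graph have if $K_{t,t}$ is not among its subgraphs?
For this question, the Zarankiewicz Problem, K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} gave the general bound $O_t(n^{2-1/t})$.
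Graphs that are defined geometrically often obey much smaller bounds.
For string graphs, for instance, the answer is linear in $n$~\cite{FP}, and many more examples are collected in~\cite{Smorodinsky}.

This note concerns visibility in a simple polygon $P$, which we regard as a closed region of the plane.
Two points \emph{see} each other if the segment between them is contained in $P$.
Joining every two vertices of $P$ that see each other gives the \emph{visibility graph} of $P$.
Ackerman and Keszegh~\cite[Theorem~1.1]{AK} proved that a $K_{t,t}$-free visibility graph of a simple $n$-gon has $O(n2^{\alpha(n)^{c_t}})$ edges, where $\alpha$ is the inverse Ackermann function and $c_t$ depends only on~$t$.
We give a simpler proof, which also removes the factor involving $\alpha(n)$.

\begin{thm}\label{thm:main}
For every integer $t>0$ there is a constant $C_t$ such that every $K_{t,t}$-free visibility graph of a simple $n$-gon has at most $C_tn$ edges.
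\end{thm}

No general position is assumed.
Theorem~\ref{thm:main} contains the bound of~\cite{AK}: choose $c_t$ with $2^{2^{c_t}}\ge C_t$, and note that $\alpha(n)\ge 2$ once $n$ exceeds an absolute constant.

The proof in~\cite{AK} orders the vertices along the boundary, passes to a suitable bipartite subgraph, and shows that its adjacency matrix avoids a specially designed pattern.
This step combines a geometric argument with a lemma of Davies, Krawczyk, McCarty and Walczak~\cite{DKMW} on crossing sequences.
The pattern is then handled by Klazar's theorem on generalized Davenport--Schinzel sequences~\cite{Klazar}, which is where $\alpha(n)$ comes from.

We keep the plan of excluding an ordered pattern, as well as the idea from~\cite{AK} of looking for the vertices of a biclique \emph{between} the vertices of the pattern.
The new point is that one can do this on both sides of the biclique at once, and then it is enough to exclude a plain grid.
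Each vertex of the biclique is found as the apex of a triangle, and a single shortest-path argument verifies all the adjacencies.
Neither crossing sequences nor Davenport--Schinzel sequences are needed.
Graphs without a grid are sparse by the pigeonhole argument of Marcus and Tardos~\cite{MT}.
We reproduce that argument, so only textbook facts about polygons are taken for granted.

\paragraph{Related work.}
Before~\cite{AK}, the bound $O(tn\log^3 n)$ was available through the clique covers of Agarwal, Alon, Aronov and Suri~\cite{AAAS}.
Linear bounds were obtained in~\cite{AK} for $t=2$, for star-shaped polygons and for $x$-monotone polygons, the last of these by means of the Marcus--Tardos Theorem.
Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} sharpened the bounds for these two classes of polygons to $O(tn)$.
Grid-like divisions of the boundary-ordered adjacency matrix were studied by Bonnet et al.~\cite{BCKKLT} in connection with twin-width.
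They showed that a large division into cells of high rank forces a large independent set in a polygon, and a large half-graph in a terrain.
We know of no earlier linear bound for arbitrary simple polygons and arbitrary~$t$.

\paragraph{Organization.}
Section~\ref{sec:tools} recalls the counting argument and the facts about polygons that we use.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:polygon}.

\section{Terminology and tools}
\label{sec:tools}

Consider an \emph{ordered graph}, that is, a graph with a linear order on its vertices.
For vertex sets $A$ and $B$, the notation $A<B$ means that all of $A$ precedes all of $B$.
A \emph{$k$-grid} consists of vertex sets
\[
A_1<\dots<A_k<B_1<\dots<B_k
\]
such that for all $i$ and $j$ some edge joins $A_i$ to $B_j$.
The following theorem and its proof are those of Marcus and Tardos, phrased for ordered graphs instead of matrices.

\begin{thm}[\cite{MT}]\label{thm:MT}
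Let $k\ge2$. An $n$-vertex ordered graph with no $k$-grid has at most $2k^7\binom{k^2}{k}n$ edges.
\end{thm}

\begin{proof}
Set $s=k^2$ and $c=2ks^2\binom{s}{k}$.
We prove by induction that there are at most $cn$ edges when $n$ is a power of $s$, the case $n=1$ being trivial.
Adding isolated vertices then gives the stated bound $csn$ for every $n$.

Split the vertices into $n/s$ \emph{blocks} of $s$ consecutive vertices.
Contracting the blocks creates no $k$-grid, so by induction at most $cn/s$ pairs of distinct blocks are joined by an edge.

Call a block $Y$ \emph{heavy} for another block $X$ if at least $k$ vertices of $X$ have a neighbor in~$Y$.
Given $k$ vertices of $X$, at most $k-1$ blocks on each side of $X$ contain a neighbor of each of them, since $k$ such blocks would form a $k$-grid with these $k$ singletons.
Hence at most $2(k-1)\binom{s}{k}$ blocks are heavy for $X$.
It follows that at most $c$ edges lie inside $X$ or join $X$ to a block that is heavy for it.
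If neither of two blocks is heavy for the other, then at most $(k-1)^2$ edges join them.
Altogether there are at most $cn/s+(k-1)^2cn/s\le cn$ edges.
\end{proof}

We order the vertices of a simple polygon $P$ clockwise, starting anywhere.
A \emph{diagonal} is a segment between two vertices that lies, apart from its endpoints, in the interior of $P$.
We use three standard facts (see, e.g., \cite[Chapter~3]{BCKO} and~\cite{LP}).
\begin{itemize}
\item[(P1)] A diagonal cuts $P$ into two simple polygons, its \emph{pieces}, whose intersection is the diagonal.
Two diagonals with four distinct endpoints cross if their endpoints alternate along the boundary, and are disjoint otherwise.
\item[(P2)] Every simple polygon can be triangulated without adding vertices.
\item[(P3)] Any two points of $P$ are connected by a shortest path within $P$.
This path does not bend at an interior point of $P$.
If both its ends lie in the same piece of a diagonal, then so does the whole path, since an excursion into the other piece could be shortcut along the diagonal.
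\end{itemize}
The \emph{corridor} between two disjoint diagonals is the intersection of the two pieces, one of each diagonal, that contain both diagonals.
It is a simple polygon bounded by the two diagonals and two arcs of the boundary of $P$.
By (P3), a shortest path with both ends in a corridor stays in that corridor.

\section{A linear bound for $K_{t,t}$-free polygon visibility graphs}
\label{sec:polygon}

We first observe that when a diagonal cuts across a corridor, a single vertex sees the entire cut.

\begin{prop}\label{prop:apex}
Let $u,x,x',v,y',y$ be distinct vertices of $P$ in this clockwise cyclic order, such that $d=\overline{uv}$, $\overline{xy}$ and $\overline{x'y'}$ are diagonals.
Let $Q$ be the corridor between $\overline{xy}$ and $\overline{x'y'}$.
Then some vertex on the closed clockwise arc from $x$ to $x'$ sees every point of $Q\cap d$.
\end{prop}

\begin{proof}
By (P1), $d$ crosses $\overline{xy}$ at a point $p$ and $\overline{x'y'}$ at a point $q$, and $Q\cap d=\overline{pq}$; see Figure~\ref{fig:corridors}(a).
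The segment $\overline{pq}$ cuts $Q$ into two simple polygons, one of which is bounded by the arc from $x$ to $x'$ and the segments $\overline{x'q}$, $\overline{qp}$ and $\overline{px}$.
Triangulate this polygon, and let $apq$ be the triangle on the side $\overline{pq}$.
Its apex $a$ is a vertex of $P$ on the arc, and $a$ sees all of $\overline{pq}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,font=\small]
\coordinate (u) at (0,-2.2);
\coordinate (v) at (0,2.2);
\coordinate (x) at (-4,-0.8);
\coordinate (xx) at (-3.6,0.9);
\coordinate (yy) at (3.6,1.5);
\coordinate (y) at (4,-1.3);
\coordinate (p) at (0,-1.05);
\coordinate (q) at (0,1.2);
\coordinate (a) at (-2.2,0.15);
\fill[blue!10] (x)--(-3.1,-0.45)--(-3.7,-0.1)--(a)--(-3.2,0.5)--(xx)--(yy)--(2.7,0.7)--(3.8,0.2)--(2.9,-0.5)--(y)--cycle;
\fill[blue!30] (a)--(p)--(q)--cycle;
\draw[thick] (u)--(-1.4,-1.4)--(-2.7,-1.9)--(x)--(-3.1,-0.45)--(-3.7,-0.1)--(a)--(-3.2,0.5)--(xx)--(-2.4,1.9)--(-1.3,1.45)--(v)--(1.4,1.65)--(2.5,2.2)--(yy)--(2.7,0.7)--(3.8,0.2)--(2.9,-0.5)--(y)--(2.4,-2.1)--(1.3,-1.5)--cycle;
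\draw[blue] (x)--(y) (xx)--(yy);
\draw (u)--(v);
\foreach \w in {u,v,x,xx,y,yy,p,q,a} \fill (\w) circle (2pt);
\node[below] at (u) {$u$};
\node[above] at (v) {$v$};
\node[left] at (x) {$x$};
\node[left] at (xx) {$x'$};
\node[right] at (yy) {$y'$};
\node[right] at (y) {$y$};
\node[above right] at (p) {$p$};
\node[below right] at (q) {$q$};
\node[above] at (a) {$a$};
\node[right] at (0,0.1) {$d$};
\node at (1.8,0.1) {$Q$};
\node at (0,-3.3) {(a)};
\end{tikzpicture}
\hspace{4mm}
\begin{tikzpicture}[scale=0.8,font=\small]
\fill[blue,opacity=0.15] (190:2.2) arc (190:170:2.2) -- (50:2.2) arc (50:-50:2.2) -- cycle;
\fill[red,opacity=0.15] (230:2.2) arc (230:130:2.2) -- (10:2.2) arc (10:-10:2.2) -- cycle;
\draw[thick] (0,0) circle (2.2);
\draw (270:2.2)--(90:2.2);
\draw[blue] (190:2.2)--(-50:2.2) (170:2.2)--(50:2.2);
\draw[red,dashed] (130:2.2)--(10:2.2) (230:2.2)--(-10:2.2);
\foreach \w in {270,230,190,170,130,90,50,10,-10,-50} \fill (\w:2.2) circle (2pt);
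\node[below] at (270:2.2) {$A_0$};
\node[below left] at (230:2.2) {$A_1$};
\node[left] at (190:2.2) {$A_{2i}$};
\node[left] at (170:2.2) {$A_{2i+1}$};
\node[above left] at (130:2.2) {$A_m$};
\node[above] at (90:2.2) {$B_0$};
\node[above right] at (50:2.2) {$B_1$};
\node[right] at (10:2.2) {$B_{2j}$};
\node[right] at (-10:2.2) {$B_{2j+1}$};
\node[below right] at (-50:2.2) {$B_m$};
\node[right] at (0,0) {$d$};
\node at (1.3,1.15) {$Q_i$};
\node at (-1.3,1.15) {$R_j$};
\node at (0,-3.3) {(b)};
\end{tikzpicture}
\caption{(a) The apex $a$ sees all of $Q\cap d$. (b) A schematic view of the corridors $Q_i$ (solid) and $R_j$ (dashed) in Lemma~\ref{lem:grid}. Each contains the narrow end of the other.}
\label{fig:corridors}
\end{figure}

\begin{lem}\label{lem:grid}
If the ordered graph formed by the diagonals of $P$ has a $(2t+3)$-grid, then the visibility graph of $P$ contains $K_{t,t}$.
\end{lem}

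\begin{proof}
Set $m=2t+2$ and write the grid as $A_0<\dots<A_m<B_0<\dots<B_m$.
Fix a diagonal $e_{i,j}$ between $A_i$ and $B_j$ for all $i$ and $j$, and let $d=e_{0,0}$.
For $1\le i,j\le t$, define (see Figure~\ref{fig:corridors}(b))
\begin{align*}
Q_i&=\text{the corridor between $e_{2i,m}$ and $e_{2i+1,1}$},\\
R_j&=\text{the corridor between $e_{m,2j}$ and $e_{1,2j+1}$}.
\end{align*}
The sets $A_0,A_{2i},A_{2i+1},B_0,B_1,B_m$ appear in this clockwise order, so Proposition~\ref{prop:apex} applies to $d$ and $Q_i$.
It gives a vertex $a_i\in Q_i$ that sees all of $Q_i\cap d$ and satisfies $\min A_{2i}\le a_i\le\max A_{2i+1}$.
In the same way, the cyclic order $B_0,B_{2j},B_{2j+1},A_0,A_1,A_m$ gives a vertex $b_j\in R_j$ that sees all of $R_j\cap d$ and satisfies $\min B_{2j}\le b_j\le\max B_{2j+1}$.
In particular,
\[
A_1<a_1<\dots<a_t<A_m<B_1<b_1<\dots<b_t<B_m .
\]

We claim that every $a_i$ sees every $b_j$.
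The corridor $R_j$ contains all the vertices between $A_1$ and $A_m$, and $Q_i$ contains all the vertices between $B_1$ and $B_m$.
Hence $a_i$ and $b_j$ both lie in $Q_i\cap R_j$, and so does a shortest path $\gamma$ between them.
Since $a_i$ and $b_j$ are in different pieces of $d$, the path $\gamma$ meets $d$ at some point $z$.
Now $z\in Q_i\cap d$ and $z\in R_j\cap d$, so $z$ sees both $a_i$ and $b_j$.
As $\gamma$ is shortest, it consists of the two segments $\overline{a_iz}$ and $\overline{zb_j}$.
The endpoints of $d$ are not in $Q_i$, so $z$ is an interior point of $P$ and $\gamma$ does not bend there.
Therefore $\gamma=\overline{a_ib_j}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a simple $n$-gon whose visibility graph $G$ is $K_{t,t}$-free, and set $k=2t+3$.
By Lemma~\ref{lem:grid} and Theorem~\ref{thm:MT}, the number $D$ of diagonals of $P$ is at most $2k^7\binom{k^2}{k}n$.
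If no three vertices are collinear, then $G$ has exactly $n+D$ edges and we are done.

In general, an edge of $G$ may pass through other vertices of $P$, which divide it into sides and diagonals.
Charge each directed edge of $G$ to the first directed side or diagonal along it.
The edges charged to the same directed segment start at the same vertex and are contained in the longest of them, so their endpoints form a clique.
Since $G$ has no clique of size $2t$, there are fewer than $2t$ such edges.
Thus $G$ has at most $2t(n+D)$ edges, and we may take $C_t=2t\bigl(1+2k^7\binom{k^2}{k}\bigr)$.
\end{proof}

\paragraph{Remarks.}
The proof gives $C_t=2^{O(t\log t)}$, and we have made no attempt to optimize the dependence on $t$.

The vertices $a_i$ and $b_j$ need not be endpoints of the diagonals of the grid, so it matters that \emph{every} vertex of $P$ is a vertex of $G$.
For this reason the argument does not answer the question of Du and McCarty~\cite{DM}, who ask for a linear bound for the visibility graph of an arbitrary set of $n$ points on a Jordan curve.
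For the pseudo-visibility version of that question, Ackerman and Keszegh~\cite{AK} gave $K_{3,3}$-free examples with $\Omega(n\alpha(n))$ edges.

\end{document}
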